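\documentclass{article}
\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\td}{{\mathbb T}^d}
\newcommand{\N}{{\mathbb N}}
\newcommand{\h}{\widehat}
\newcommand{\w}{\widetilde}
\newcommand{\M}{{\cal M}}
\newcommand{\Rp}{{\cal R}_p}
\newcommand{\B}{{\cal B}}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\ls}{\lesssim}
\def\supp{\operatorname{supp}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Exact conditions for upper and two-sided estimates\\ of approximation by multivariate quasi-projection operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

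\begin{document}
\maketitle

\begin{abstract}
We study the $L_p$-error, $1\le p\le\infty$, of quasi-projection operators $Q_j(f,\phi,\w\phi)$ with a matrix dilation. Kolomoitsev and Skopina gave sufficient conditions for this error to be bounded by an anisotropic modulus of smoothness and a series of best approximations. We replace these conditions by weaker ones, which are also necessary if $p>1$, and we replace the series by a smaller term. For every $p$, every dimension $d$, and every $s>0$, we describe the pairs $\phi,\w\phi$ for which the error is equivalent to the modulus of order $s$. The function $\phi$ need not be band-limited or have finite moments. If moments exist, the criterion reduces to the classical conditions and a pointwise estimate for one periodic function. For $p=1,\infty$, the equivalence is possible only if $d=1$ and $s$ is an integer.
\end{abstract}

\section{Introduction}

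A dilation matrix $M$, a function $\phi$, and a tempered distribution $\w\phi$ generate the quasi-projection operators
$$
Q_j(f,\phi,\w\phi)=|\det M|^j\sum_{k\in\zd}\langle f,\w\phi(M^j\cdot-k)\rangle\,\phi(M^j\cdot-k).
$$
When $\w\phi$ is a function, they include the scaling expansions of wavelet theory and operators of Kantorovich type. When $\w\phi$ is the Dirac delta-function $\dirac$, they are sampling series.

Upper estimates of the error have a long history. In $L_2$ and in the Sobolev spaces $H^s$, the approximation order can be characterized exactly, see~\cite{BDR,JZ,KK}. In $L_p$, estimates are known for generators with enough decay~\cite{LJC,Jia}, and Johnson~\cite{Jo} gave sufficient conditions on the Fourier side for the approximation order of shift-invariant spaces. Kolomoitsev and Skopina~\cite{KS} used Fourier multipliers to treat fast decaying and band-limited $\phi$ together, for a wide class of distributions $\w\phi$ (Theorem~A below). Their conditions are sufficient but not necessary.

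Less is known about lower estimates, that is, strong converse inequalities in the sense of~\cite{DI}. In~\cite{KS} they are proved for $1<p<\infty$ and $\h\phi$ supported in the unit cube (Theorem~B below); for the uniform norm see~\cite{KSu}. For univariate kernels such as $B$-splines, Acar and Draganov~\cite{AD} and Draganov~\cite{Dr} obtained converse inequalities that involve the errors at two different scales. The Schoenberg operator on an interval is considered in~\cite{NK}. Recently, Kolomoitsev~\cite{K1,K2} proved one-term converse inequalities for univariate sampling and Kantorovich-type operators in Banach lattices. In~\cite{K2} the inequality is deduced from the assumption that it holds on a subspace containing the range of the operator, and kernels of Dirichlet and Bochner--Riesz type serve as examples.

The aim of this paper is to find conditions that are both necessary and sufficient. Theorem~\ref{thU} does this for the upper estimate. Theorems~\ref{thT} and~\ref{thO} do it for the two-sided estimate in the whole range $1\le p\le\infty$, $s>0$, $d\ge1$. The lower estimate turns out to be governed by the periodic function
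$$
\sigma(\xi)=\sum_{k\in\zd}\langle\phi,\w\phi(\cdot-k)\rangle e^{-2\pi i(k,\xi)}.
$$
For instance, let $1<p<\infty$, $s\in\N$, and let $\phi$, $\w\phi$ be bounded and compactly supported. Then $\|f-Q_j(f,\phi,\w\phi)\|_p$ is equivalent to the modulus $\Omega_s(f,M^{-j})_p$ if and only if the Strang--Fix and compatibility conditions of order $s$ hold and $|1-\sigma(\xi)|\asymp|\xi|^s$ on the unit cube.

For the upper estimate by $\Omega_s$ taken alone, we do not obtain an explicit criterion in two endpoint cases: $p=1$, $d\ge2$, and $p\in\{1,\infty\}$, $s\notin\N$. Proposition~\ref{prop1} shows that the first exception is genuine.

Sections~2 and~3 contain the notation, the earlier theorems, and the definitions. In Section~4 we prove auxiliary results, of which the main ones are two division lemmas for multipliers. Upper estimates are treated in Subsection~5.1 and two-sided estimates in Subsection~5.2. Subsection~5.3 deals with generators having finite moments and gives examples.

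\section{Notation}

Throughout, $1\le p\le\infty$, $1/p+1/p'=1$, and $\td=[-\frac12,\frac12]^d$. The standard basis of $\rd$ is ${\rm e}_1,\dots,{\rm e}_d$, and $[\beta]=\beta_1+\dots+\beta_d$ for $\beta\in\zd_+$. A function is called periodic if it is $\zd$-periodic, and $h^\circ=\sum_{l\in\zd}h(\cdot+l)$. The eigenvalues of the matrix $M$ exceed one in modulus, and $m=|\det M|$. The constants in $\ls$ and $\asymp$ do not depend on $j$ or on the function or sequence being estimated.

We put $X_p=L_p(\rd)$ and $\ell_p^0=\ell_p(\zd)$ for $p<\infty$, and $X_\infty=C_0(\rd)$, $\ell_\infty^0={\rm c}_0(\zd)$. The norms of functions and of sequences are both denoted by $\|\cdot\|_p$. The space ${\cal L}_p$ has the norm $\||\psi|^\circ\|_{L_p(\td)}$, and $\psi\in{\cal L}_p^s$ means that $(1+|x|)^s\psi\in{\cal L}_p$. The Schwartz class is ${\cal S}$. The Fourier transforms of a function and of a sequence are
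$$
\h f(\xi)=\F f(\xi)=\int_{\rd} f(x)e^{-2\pi i(x,\xi)}dx,\qquad \h a(\xi)=\sum_{k\in\zd}a_ke^{-2\pi i(k,\xi)}.
$$
We write $\La_hf=\F^{-1}(h\h f)$, and $\M_p$ is the space of Fourier multipliers, i.e., of functions $h$ for which $\La_h$ is bounded in $X_p$.

Let $\B_\delta=\{P\in X_p:\supp\h P\subset\delta\td\}$. The distance from $f$ to the functions of $L_p$ with spectrum in $M^{*\nu}\td$ is $E_{M^\nu}(f)_p$. For $s>0$, set
$$
\Omega_s(f,M^{-j})_p=\sup_{|M^jt|\le1}\|\Delta_t^sf\|_p,\qquad \Delta_t^sf=\sum_{\nu=0}^\infty(-1)^\nu\binom s\nu f(\cdot+\nu t).
$$
For $j=0$ this modulus is denoted by $\omega_s(f)$.

Fix $\eta\in C^\infty(\rd)$ such that $0\le\eta\le1$, $\eta=1$ near $\td$, and $\supp\eta\subset(-\frac34,\frac34)^d$. Put
$$
\eta_\delta=\eta(\cdot/\delta),\qquad \theta_\delta=\F^{-1}\eta_\delta,\qquad V_j=\La_{\eta(M^{*-j}\cdot)},\qquad V=V_0.
$$
Note that $\|f-V_jf\|_p\ls E_{M^j}(f)_p$, and that
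\begin{equation}\label{cut}
\eta\cdot(\eta_\delta h)^\circ=\eta_\delta h\quad\text{for}\quad \delta\le1/4.
\end{equation}

\section{Preliminary information and main definitions}

We use the following standard facts (see~\cite{Gr,dL,TB}). Here $\chi$ is any function in $C_c^\infty(\rd)$.
\begin{itemize}
\item[$(i)$] $\M_p$ is a Banach algebra, $\M_1\subset\M_p=\M_{p'}\subset L_\infty$, and its norm is invariant under shifts and dilations.
\item[$(ii)$] $\M_1$ consists of the Fourier transforms of finite measures. If $g\in\M_1$, then $g$ is continuous and $\|\eta_\eps(g-g(0))\|_{\M_1}\to0$ as $\eps\to0$. If $g\ne0$ on $\supp\chi$, then $\chi/g\in\M_1$ (Wiener's lemma).
\item[$(iii)$] Let $h\in C^\infty(\rd\setminus\{0\})$ be positively homogeneous. If its degree is positive, then $\chi h\in\M_1$. If its degree is zero, then $h\in\M_p$ for $1<p<\infty$.
\item[$(iv)$] A bounded periodic $h$ belongs to $\M_p$ if and only if the operator on sequences given by $\h{\La_ha}=h\h a$ is bounded in $\ell_p^0$, and the two norms coincide. If $h\in\M_p$ is supported in a fixed compact set, then $\|h^\circ\|_{\M_p}\ls\|h\|_{\M_p}$.
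\item[$(v)$] If $P\in\B_\delta$ and $\{x_k\}$ is a separated set, then $\|\{P(x_k)\}\|_p\ls\|P\|_p$, with a constant depending only on $d$, $\delta$, and the separation.
\end{itemize}

\begin{defi}
A function $\psi\in L_p$ belongs to $\Rp$ if $S_\psi a=\sum_ka_k\psi(\cdot-k)$ satisfies $\|S_\psi a\|_p\ls\|a\|_p$ for finitely supported $a$. The operator $S_\psi$ is then extended to $\ell_p^0$ by continuity.
\end{defi}

One has ${\cal L}_p\subset\Rp$, with equality for $p=1,\infty$. If $\psi\in\Rp$ and $h\in\M_p$, then $\La_h\psi\in\Rp$. In particular, $\Rp$ contains every band-limited $\psi$ with $\h\psi\in\M_p$. Conversely, $\psi\in\Rp$ implies $\h\psi\in\M_p$, because $\psi*g=\int_{\td}(S_\psi\{g(k+t)\}_k)(\cdot-t)\,dt$.

Throughout the paper we assume that
$$
\phi\in\Rp,\qquad u:=\overline{\h{\w\phi}}\quad\text{satisfies}\quad \chi u\in\M_p\ \text{ for all }\chi\in C_c^\infty(\rd),
$$
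and we write $S=S_\phi$. For a band-limited $P\in X_p$, the coefficients $\langle P,\w\phi(\cdot-k)\rangle=\La_uP(k)$ form a sequence $AP\in\ell_p^0$.

\begin{defi}\label{dD}
Fix a linear space $\D\subset X_p$ containing the band-limited functions of $X_p$, and a linear extension $A:\D\to\ell_p^0$. Put $Q=SA$. If $f(M^{-j}\cdot)\in\D$, we write $f\in\D_j$ and set
$$
Q_jf=Q_j(f,\phi,\w\phi)=\big(Q[f(M^{-j}\cdot)]\big)(M^j\cdot),\qquad \|f\|_{p,j}=m^{-j/p}\|A[f(M^{-j}\cdot)]\|_p.
$$
\end{defi}

The main cases are as follows.
\begin{itemize}
\item[I.] $A$ is {\em bounded}, i.e., $\D=X_p$ and $\|Af\|_p\ls\|f\|_p$. This is so if $\w\phi\in{\cal L}_{p'}$, or if $p=\infty$ and $\w\phi$ is a finite measure.
\item[II.] $\w\phi=\dirac$, and $\D$ consists of the continuous $f\in X_p$ with $Af=\{f(k)\}\in\ell_p^0$.
\item[III.] $\w\phi$ belongs to the class ${\cal S}'_{\alpha,p;M}$ of~\cite{KS}. This means that $0<\alpha(M^{\nu+1})\ls\alpha(M^\nu)$ and
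\begin{equation}\label{class}
\|\La_uP\|_p\le\alpha(M^\nu)\|P\|_p\quad\text{for } P\in L_p\cap L_2,\ \supp\h P\subset M^{*\nu}\td,\ \nu\ge0.
\end{equation}
Here $\D$ is the Besov-type space of $f\in X_p$ with $\sum_\nu m^{\nu/p}\alpha(M^\nu)E_{M^\nu}(f)_p<\infty$, and $Af=\lim_\nu AV_\nu f$. The estimate in the proof of Lemma~\ref{lemR} shows that this limit exists and agrees with the definition in~\cite{KS}.
\end{itemize}

For finitely supported $a$ and band-limited $P\in X_p\cap L_2$, we have
\begin{equation}\label{four}
\h{S_\psi a}=\h\psi\,\h a,\qquad \h{AP}=(u\h P)^\circ.
\end{equation}
All identities between bounded operators stated below are checked by~\eqref{cut} and~\eqref{four} on these dense sets. In particular, $\La_hS_\psi=S_\psi\La_h$ and $\La_hAV=AV\La_h$ for periodic $h\in\M_p$. If $P\in\B_1\cap L_2$, then
\begin{equation}\label{err}
\F(P-QP)(\xi+l)=\Psi_l(\xi)\h P(\xi),\qquad \xi\in\td,\ l\in\zd,
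\end{equation}
where $\Psi_0=1-\h\phi u$ and $\Psi_l=-\h\phi(\cdot+l)u$ for $l\ne0$.

We now quote the results to be improved. The derivatives in the first of them are assumed to be continuous, and the particular choice of $\eta$ is immaterial.

\medskip
\noindent{\bf Theorem A} (\cite[Theorem 20]{KS}). {\it Let $s\in\N$, $\delta\in(0,1]$, and $\w\phi\in{\cal S}'_{\alpha,p;M}$. Suppose that
\begin{itemize}
\item[$1)$] $\phi\in{\cal L}_p$, or $\phi\in L_p$ is band-limited and $\h\phi\in\M_p$;
\item[$2)$] $D^\beta\h\phi(l)=0$ for $[\beta]<s$, $l\in\zd\setminus\{0\}$ (the Strang--Fix conditions);
\item[$3)$] $D^\beta(1-\h\phi u)(0)=0$ for $[\beta]<s$ (weak compatibility);
\item[$4)$] $\eta_\delta D^\beta(\h\phi u)\in\M_p$ for $[\beta]=s$;
\item[$5)$] $\sum_{l\ne0}\|\eta_\delta D^\beta\h\phi(\cdot+l)\|_{\M_p}<\infty$ for $[\beta]=s$.
\end{itemize}
Then
\begin{equation}\label{A}
\|f-Q_jf\|_p\ls\Omega_s(f,M^{-j})_p+m^{-j/p}\sum_{\nu\ge j}m^{\nu/p}\alpha(M^{\nu-j})E_{M^\nu}(f)_p.
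\end{equation}
The series can be omitted if $p<\infty$ and $\w\phi\in{\cal L}_{p'}$, or if $p=\infty$ and $\alpha$ is constant.}

\medskip
\noindent{\bf Theorem B} (\cite[Theorems 23 and 24]{KS}). {\it Let $1<p<\infty$, $s>0$, $\delta\in(0,1/2)$, $\w\phi\in{\cal L}_{p'}$, and $\supp\h\phi\subset\td$. If $\h\phi$, $\eta_\delta(1-\h\phi u)/|\cdot|^s$, and $\eta|\cdot|^s/(1-\h\phi u)$ belong to $\M_p$, then $\|f-Q_jf\|_p\asymp\Omega_s(f,M^{-j})_p$.}

\medskip
The proof of Theorem~B depends on the inequality $E_{M^j}(f)_p\le\|f-Q_jf\|_p$, which is not available when $\phi$ is not band-limited.

To treat all $p$ and $s$ at once, we measure smoothness by realizations of $K$-functionals.

\begin{defi}
A {\em symbol of order} $s>0$ is a collection $\rho=(\rho_1,\dots,\rho_n)$ of functions in $C^\infty(\rd\setminus\{0\})$ that are positively homogeneous of degree $s$ and satisfy $|\rho|^2:=\sum_i|\rho_i|^2>0$ away from the origin. It is {\em scalar} if $n=1$. We set
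$$
K_\rho(f,M^{-j})_p=\|f-V_jf\|_p+\sum_{i=1}^n\|\La_{\rho_i(M^{*-j}\cdot)}V_jf\|_p.
$$
For $j=0$ we write $K(f)=\|f-Vf\|_p+N(Vf)$, where $N(P)=\sum_i\|\La_{\rho_i}P\|_p$.
\end{defi}

\begin{defi}
A function $h$ is {\em divisible by} $\rho$ if $h=\sum_i\rho_ih_i$ a.e. near the origin for some $h_i\in\M_p$. The functions $\phi$ and $\w\phi$ are {\em $\rho$-compatible} if $1-\h\phi u$ is divisible by $\rho$. The function $\phi$ satisfies the {\em $\rho$-Strang--Fix condition} if there are $\delta>0$ and $\psi_i\in\Rp$ such that
\begin{equation}\label{SF}
\h\phi(\xi+l)=\sum_{i=1}^n\rho_i(\xi)\h{\psi_i}(\xi+l)\quad\text{for a.e. }\xi\in\delta\td\text{ and all }l\in\zd\setminus\{0\}.
\end{equation}
\end{defi}

For $p=2$, these two conditions become the familiar relations $1-\h\phi u=O(|\xi|^s)$ and $\sum_{l\ne0}|\h\phi(\xi+l)|^2=O(|\xi|^{2s})$, cf.~\cite{BDR,JZ}.

Each quantity with index $j$ defined above equals $m^{-j/p}$ times the same quantity with index $0$ for the function $f(M^{-j}\cdot)$. Therefore, {\em all proofs are given for $j=0$}. For the same reason, $M^j$ may be replaced by any invertible matrix in the statements that do not involve $\alpha$.

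\section{Auxiliary results}

\begin{lem}\label{lemR}
In case {\rm I}, $\|f\|_{p,j}\ls\|f\|_p$. In case {\rm III},
$$
\|f-V_jf\|_{p,j}\ls m^{-j/p}\sum_{\nu\ge j}m^{\nu/p}\alpha(M^{\nu-j})E_{M^\nu}(f)_p.
$$
\end{lem}
{\bf Proof.} The first claim is clear. Choose $\nu_0\ge1$ so that the spectrum of $P_\nu=V_{\nu+1}f-V_\nu f$ lies in $M^{*(\nu+\nu_0)}\td$ for all $\nu\ge0$. The sets $M^\nu\zd$ are uniformly separated. Apply $(v)$ to $(\La_uP_\nu)(M^{-\nu-\nu_0}\cdot)$ and then use~\eqref{class}, which extends to $P_\nu$ by density. This gives
$$
\|AP_\nu\|_p\ls m^{\nu/p}\alpha(M^{\nu+\nu_0})\|P_\nu\|_p\ls\sum_{\mu=\nu}^{\nu+1}m^{\mu/p}\alpha(M^\mu)E_{M^\mu}(f)_p.
$$
Summation over $\nu\ge0$ finishes the proof.~~$\Diamond$

\begin{lem}\label{lemK}
{\rm (a)} If $h\in\M_p$ is divisible by $\rho$, then $\|\La_hf\|_p\ls K(f)$.

{\rm (b)} We have $K_\rho(f,M^{-j})_p\asymp\Omega_s(f,M^{-j})_p$ if $1<p<\infty$ and $\rho$ is any symbol of order $s$. The same holds for all $p$ if $s\in\N$ and $\rho=(\xi^\beta)_{[\beta]=s}$.
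\end{lem}
{\bf Proof.} (a) For small $\eps$, the functions $g_i=\eta_\eps h_i+(\eta_2-\eta_\eps)h\overline{\rho_i}/|\rho|^2$ belong to $\M_p$, and $h=h(1-\eta)+\sum_ig_i\rho_i\eta$.

(b) Jackson's inequality gives $\omega_s(f)\asymp\|f-Vf\|_p+\omega_s(Vf)$. For $P\in\B_2$, it is known (see~\cite{Wil,KT}) that $\omega_s(P)\asymp\|\La_{|\cdot|^s}P\|_p$ if $1<p<\infty$, and $\omega_s(P)\asymp\sum_{[\beta]=s}\|D^\beta P\|_p$ if $s\in\N$. For $1<p<\infty$, property $(iii)$ gives $N(P)\asymp\|\La_{|\cdot|^s}P\|_p$.~~$\Diamond$

\medskip
The next two lemmas turn inequalities into factorizations.

\begin{lem}\label{lemF}
Let $p>1$ or $n=1$, and let $\delta\le1/4$. Suppose that a linear operator $T:\B_{2\delta}\to L_p$ commutes with integer shifts and satisfies $\|TP\|_p\ls N(P)$. Put $y=T\theta_\delta$. Then there are $y_i\in\Rp$ such that
$$
\h y(\xi+l)=\sum_i\rho_i(\xi)\h{y_i}(\xi+l)\quad\text{for a.e. }\xi\in\tfrac\delta2\td\text{ and all }l\in\zd.
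$$
\end{lem}
{\bf Proof.} Let $b_i=(\eta_\delta\rho_i)^\circ\in\M_1$. For finitely supported $a$, we have $S_ya=TS_{\theta_\delta}a$ and $\La_{\rho_i}S_{\theta_\delta}a=S_{\theta_1}\La_{b_i}a$. Hence
\begin{equation}\label{f1}
\|S_ya\|_p\ls\sum_i\|\La_{b_i}a\|_p.
\end{equation}
Thus $y\in\Rp$, and~\eqref{f1} holds for all $a\in\ell_p^0$.

Let $p=\infty$. By~\eqref{f1}, the map $(\La_{b_i}a)_{i=1}^n\mapsto S_ya|_{\td}$ is well defined and bounded on a subspace of $({\rm c}_0)^n$. The Hahn--Banach theorem is valid for operators with values in $L_\infty(\td)$, see~\cite{Ha}. So this map extends to a bounded operator $U:({\rm c}_0)^n\to L_\infty(\td)$. For $x\in\td$, define $y_i(x-k)$ as the value at $x$ of the image under $U$ of the unit vector with index $(i,k)$. Then $U(a^1,\dots,a^n)=\sum_iS_{y_i}a^i$ on $\td$. Shifting the sequences, we see that $y_i\in{\cal R}_\infty$ and that $S_ya=\sum_iS_{y_i}\La_{b_i}a$ on all of $\rd$. Hence $\h y=\sum_ib_i\h{y_i}$, as required.

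Let $p<\infty$. For $0<\eps<\delta/2$, consider the smooth periodic functions
$$
g_{i,\eps}=\big((\eta_{\delta/2}-\eta_\eps)\overline{\rho_i}/|\rho|^2\big)^\circ,
$$
and put $y_{i,\eps}=\La_{g_{i,\eps}}y$. The functions $\rho_k\overline{\rho_i}/|\rho|^2$ belong to $\M_p$, by $(iii)$ if $p>1$ and trivially if $n=1$. So the products $b_kg_{i,\eps}$ are bounded in $\M_p$ uniformly in $\eps$. By~\eqref{f1},
$$
\|S_{y_{i,\eps}}a\|_p=\|S_y\La_{g_{i,\eps}}a\|_p\ls\|a\|_p
$$
uniformly in $\eps$. Moreover, $\sum_ib_i\h{y_{i,\eps}}=(\eta_{\delta/2}-\eta_\eps)^\circ\,\h y$, and $\h y$ is bounded.

If $p>1$, let $y_i$ be weak limits of $y_{i,\eps}$ in $L_p$ along a sequence $\eps\to0$. Then $y_i\in\Rp$ and
\begin{equation}\label{f2}
\sum_i\La_{b_i}y_i=\La_{\eta_{\delta/2}^\circ}y,
\end{equation}
which gives the claim. If $p=1$, a weak$^*$ limit is a finite measure satisfying~\eqref{f2}. The operator $\La_{b_1}$ is an absolutely convergent series of shifts, and the right-hand side of~\eqref{f2} is in $L_1$. Hence the absolutely continuous part of this measure also satisfies~\eqref{f2}, and we take it as $y_1$.~~$\Diamond$

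\begin{lem}\label{lemD}
Let $g,h\in\M_p$ be periodic and let $\|\La_ga\|_p\le\|\La_ha\|_p$ for all finitely supported $a$. Then $|g|\le|h|$ a.e. If, moreover, $h\ne0$ a.e., then $g/h\in\M_p$.
\end{lem}
{\bf Proof.} The difficulty is that the range of $\La_h$ is not known to be dense. Following the idea of de Leeuw's transference~\cite{dL}, we pass to finite groups. For $q\in\N$, let $Y_q$ be the space of $q\zd$-periodic sequences, and let $|v|_p$ be the $\ell_p$-norm of $v\in Y_q$ over one period, multiplied by $q^{-d/p}$. Denote by $h_\xi$ the operator in $Y_q$ that multiplies each character $\{e^{2\pi i(k,\nu)/q}\}_k$, $\nu\in\zd$, by $h(\xi+\nu/q)$.

Put $r=\min(p,p')$. Since $h\in\M_r$, we have $h=\h b$ with $b\in\ell_r$. Fix $v\in Y_q$ and a nonzero $W\in C_c(\rd)$. Set $W^L_k=W(k/L)$ and $a^\xi_k=W_k^Lv_ke^{2\pi i(k,\xi)}$. In $L_2(\td)$ we have
$$
R_k(\xi):=e^{-2\pi i(k,\xi)}(\La_ha^\xi)_k-W_k^L(h_\xi v)_k=\sum_{l\in\zd}b_lv_{k-l}(W^L_{k-l}-W^L_k)e^{-2\pi i(l,\xi)}.
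$$
The $L_p(\td)$-norm of a trigonometric series is at most the $\ell_r$-norm of its coefficients. This follows from the Hausdorff--Young inequality if $p\ge2$, and from Parseval's identity if $p\le2$. Since $r\le p$, Minkowski's inequality and dominated convergence give
$$
\|R\|_{L_p(\td\times\zd)}\le\|v\|_\infty\Big(\sum_l|b_l|^r\|W^L_{\cdot-l}-W^L\|_p^r\Big)^{1/r}=o(\|W^L\|_p),\quad L\to\infty.
$$
Also $\|W^Lv'\|_p/\|W^L\|_p\to|v'|_p$ for every $v'\in Y_q$. Therefore, along a subsequence of $L$, we have $\|\La_ha^\xi\|_p/\|W^L\|_p\to|h_\xi v|_p$ for a.e. $\xi$. The same holds for $g$ along a further subsequence. Letting $v$ run through countable dense sets, we conclude that for a.e. $\xi$
$$
|g_\xi v|_p\le|h_\xi v|_p\quad\text{for all }q\in\N,\ v\in Y_q.
$$
The case $q=1$ gives $|g|\le|h|$ a.e.

Now let $h\ne0$ a.e. and $\kappa=g/h$. For a.e. $\xi$ the operators $h_\xi$ are invertible, so $|\kappa_\xi v|_p\le|v|_p$. Let $a$ and $a'$ be supported in $J=\zd\cap[-q/2,q/2)^d$. Let $v^\xi$ and $v'^\xi$ be the elements of $Y_q$ equal to $a_ke^{-2\pi i(k,\xi)}$ and $a'_ke^{-2\pi i(k,\xi)}$ on $J$. Parseval's identity in $Y_q$ gives
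$$
\int_{\td}\kappa\,\h a\,\overline{\h{a'}}\,d\xi=\int_{\td}q^{-d}\sum_{\nu\in J}\big(\kappa\,\h a\,\overline{\h{a'}}\big)(\xi+\nu/q)\,d\xi=\int_{\td}\sum_{k\in J}(\kappa_\xi v^\xi)_k\overline{v'^\xi_k}\,d\xi.
$$
The last integral is at most $\|a\|_p\|a'\|_{p'}$ in modulus. Since $q$ is arbitrary, $\kappa\in\M_p$ by $(iv)$.~~$\Diamond$

\section{Main results}

\subsection{Upper estimates}

The remainder in the next theorem is modelled on the semi-discrete moduli of smoothness of Kolomoitsev and Lomako~\cite{KL}.

\begin{theo}\label{thU}
Let $1\le p\le\infty$ and let $\rho$ be a symbol of order $s>0$. Consider the statements:
\begin{itemize}
\item[{\rm (a)}] for all $j$ and $f\in\D_j$,
\begin{equation}\label{U}
\|f-Q_jf\|_p\ls K_\rho(f,M^{-j})_p+\|f-V_jf\|_{p,j};
\end{equation}
\item[{\rm (b)}] there is $\delta>0$ such that $\|P-QP\|_p\ls N(P)$ for $P\in\B_\delta$;
\item[{\rm (c)}] $\phi$ satisfies the $\rho$-Strang--Fix condition, and $\phi$, $\w\phi$ are $\rho$-compatible.
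\end{itemize}
Then {\rm (c)}$\Rightarrow${\rm (b)}$\Leftrightarrow${\rm (a)}. If $p>1$ or $\rho$ is scalar, all three statements are equivalent. If $A$ is bounded, the last term in~\eqref{U} can be omitted.
\end{theo}
{\bf Proof.} (a)$\Rightarrow$(b) holds because $VP=P$ for $P\in\B_1$.

(b)$\Rightarrow$(a). Let $P=\La_{\eta_{\delta/2}}f$. By Lemma~\ref{lemK}(a), $\|f-P\|_p+N(P)\ls K(f)$. Hence also $\|A(Vf-P)\|_p\ls\|Vf-P\|_p\ls K(f)$. It remains to write
$$
f-Qf=(f-P)+(P-QP)-SA(Vf-P)-SA(f-Vf).
$$

(c)$\Rightarrow$(b). Choose $\delta\le1/4$ so that~\eqref{SF} and $1-\h\phi u=\sum_i\rho_ih_i$ hold on $2\delta\td$. Replacing $\psi_i$ by $\psi_i-V\psi_i$, we may assume that $\h{\psi_i}=0$ on $\td$; this does not affect~\eqref{SF}. By~\eqref{four} and~\eqref{err},
$$
P-QP=\sum_i(\La_{h_i}-S_{\psi_i}A)\La_{\rho_i}P,\qquad P\in\B_\delta,
$$
and (b) follows.

(b)$\Rightarrow$(c). Apply Lemma~\ref{lemF} to $TP=P-QP$. By~\eqref{err}, there are $y_i\in\Rp$ such that
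$$
\Psi_l(\xi)=\sum_i\rho_i(\xi)\h{y_i}(\xi+l)
$$
for all $l$, a.e. in a fixed neighborhood of the origin. For $l=0$ this is $\rho$-compatibility. By homogeneity, it implies $\|\eta_\eps\Psi_0\|_{\M_p}\ls\eps^s$. So, for small $\eps$, the function $v=\eta_\eps\h\phi\,(1-\eta_\eps\Psi_0)^{-1}$ belongs to $\M_p$, and $uv=1$ on $\eps\td$. Thus~\eqref{SF} holds with $\psi_i=-\La_{v^\circ}y_i$.

The last assertion follows from Lemma~\ref{lemR}.~~$\Diamond$

\begin{coro}\label{corA}
Let $\w\phi\in{\cal S}'_{\alpha,p;M}$. Suppose that either $1<p<\infty$, $s>0$, and $\rho=|\xi|^s$, or $p\in\{1,\infty\}$, $s\in\N$, and $\rho=(\xi^\beta)_{[\beta]=s}$. Then statement {\rm (c)} implies~\eqref{A}. Unless $p=1$ and $d\ge2$, it is also necessary for~\eqref{A}.
\end{coro}
{\bf Proof.} Sufficiency follows from Theorem~\ref{thU} and Lemmas~\ref{lemR} and~\ref{lemK}. For small $\delta$, the cube $\delta\td$ lies in every $M^{*\nu}\td$, $\nu\ge0$. Then the series in~\eqref{A} vanishes on $\B_\delta$, so~\eqref{A} implies (b).~~$\Diamond$

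\medskip
The next corollary shows that Theorem~A is contained in Corollary~\ref{corA}, and that the exponent $1$ in its condition 5) can be raised to $\min(p,p')$. Its second alternative is the classical decay assumption, cf.~\cite{LJC,Jia}. It covers, for example, $\phi=\chi_{\td}$ with $s=1$, for which 5) fails.

\begin{coro}\label{corS}
Let $s\in\N$, $r=\min(p,p')$, and let conditions {\rm 2)--4)} of Theorem~{\rm A} hold. Suppose that
$$
\sum_{l\ne0}\|\eta_\delta D^\beta\h\phi(\cdot+l)\|_{\M_p}^{r}<\infty\ \text{ for }[\beta]=s,\qquad\text{or}\qquad\phi\in{\cal L}_p^s.
$$
Then {\rm (c)} holds for $\rho=(\xi^\beta)_{[\beta]=s}$. Consequently, \eqref{U} holds with $\Omega_s$ in place of $K_\rho$.
\end{coro}
{\bf Proof.} We may assume that $\delta\le1/4$. As in~\cite{KS}, we start from Taylor's formula. For $\xi\in\delta\td$ and $l\ne0$,
$$
\h\phi(\xi+l)=\sum_{[\beta]=s}\xi^\beta h_{\beta,l}(\xi),\qquad h_{\beta,l}(\xi)=\frac s{\beta!}\int_0^1(1-t)^{s-1}\eta_\delta(t\xi)D^\beta\h\phi(t\xi+l)\,dt.
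$$
By $(i)$, $\|h_{\beta,l}\|_{\M_p}\le\|\eta_\delta D^\beta\h\phi(\cdot+l)\|_{\M_p}$. The same argument for $1-\h\phi u$ gives $\rho$-compatibility.

In the first case, put $\psi_\beta=\sum_{l\ne0}e^{2\pi i(l,\cdot)}\La_{h_{\beta,l}}\theta_\delta$. The inequality
$$
\Big\|\sum_le^{2\pi i(l,\cdot)}Vg_l\Big\|_p\ls\Big(\sum_l\|g_l\|_p^r\Big)^{1/r}
$$
is obvious for $p=1,\infty$, follows from Plancherel's theorem for $p=2$, and holds for the other $p$ by interpolation. Taking $g_l=\La_{h_{\beta,l}}S_{\theta_\delta}a$, we get $\psi_\beta\in\Rp$. These functions satisfy~\eqref{SF}.

In the second case, for $g\in{\cal L}_p$ and $0\le t\le1$, define
$$
g^t(x)=\sum_{k\in\zd}g(x+k)\,\theta_\delta\big(x-t(x+k)\big).
$$
Then $|g^t|^\circ\le\||\theta_\delta|^\circ\|_\infty|g|^\circ$. The Poisson summation formula gives
\begin{equation}\label{gt}
\h{g^t}(\xi+l)=\eta_\delta(\xi)\,\h g(t\xi+l),\qquad\xi\in\td,\ l\in\zd.
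\end{equation}
So~\eqref{SF} holds with $\psi_\beta=\frac s{\beta!}\int_0^1(1-t)^{s-1}g^t\,dt\in{\cal L}_p$, where $g=(-2\pi ix)^\beta\phi$.~~$\Diamond$

\medskip
The restriction on $p$ in Theorem~\ref{thU} cannot be removed. The oscillating functions below are of the kind used to construct smooth functions whose Fourier series do not converge absolutely, cf.~\cite{Wa}.

\begin{prop}\label{prop1}
Let $p=1$, $d=2$, and $\rho=(\xi_1,\xi_2)$. There exist band-limited $\phi,\w\phi\in L_1$ that are not $\rho$-compatible, although $\|f-Q_jf\|_1\ls\Omega_1(f,M^{-j})_1$.
\end{prop}
{\bf Proof.} Let $H$ be the Banach space of functions $h$ with finite norm
$$
\|h\|_H=\|h\|_{\M_1}+\sup\{\|\La_hf\|_1:f\in{\cal S},\ \|\nabla f\|_1\le1\}.
$$
For $h\in H$, put $\h\phi=\eta(1-h)$ and $u=\eta$. Then $P-QP=\La_hP$ on $\B_{1/4}$, and the stated estimate holds by Theorem~\ref{thU}. So it suffices to find $h\in H$ that is not divisible by $\rho$.

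Suppose there is none. Then $H$ is the union of the closed absolutely convex sets
$$
\{h:\ |\La_hP(0)|\le\nu\|\nabla P\|_\infty\ \text{ for all }P\in{\cal S}\cap\B_{1/\nu}\},\qquad\nu\in\N.
$$
By Baire's theorem, there is $\delta>0$ such that $|\La_hP(0)|\ls\|h\|_H\|\nabla P\|_\infty$ for all $h\in H$ and $P\in{\cal S}\cap\B_\delta$.

Let $y\in C_c^\infty$ be supported in $\mathbb T^2$, with $\int y=0$. For a unit square $J$, let $J'$ be the concentric square of side $3$, and let $f_{J'}$ be the mean of $f$ over $J'$. By the Sobolev--Poincar\'e inequality,
$$
\|y*f\|_{L_1(J)}\le\|\h y\|_\infty\|f-f_{J'}\|_{L_2(J')}\ls\|\h y\|_\infty\|\nabla f\|_{L_1(J')}.
$$
Summing over $J$ and rescaling, we find that $h=L^{-1}\h y(L\cdot)$ satisfies $\|h\|_H\ls L^{-1}\|y\|_1+\|\h y\|_\infty$. Take $P=g(-\cdot/L)$ with a band-limited $g\in{\cal S}$, and let $L\to\infty$. This gives, first for such $g$ and then for all $g\in{\cal S}$,
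\begin{equation}\label{false}
\Big|\int yg\Big|\ls\|\h y\|_\infty\|\nabla g\|_\infty.
\end{equation}

Now take a real odd $W\in C_c^\infty$ supported in the interior of $\mathbb T^2\setminus\{0\}$, with $\int W^2=1$. For $\lambda\ge1$, put $y_\lambda=\lambda We^{i\pi\lambda|x|^2}$ and $g_\lambda=\lambda^{-2}\overline{y_\lambda}$. Then
$$
\int y_\lambda=0,\qquad\int y_\lambda g_\lambda=1,\qquad\|\nabla g_\lambda\|_\infty\ls1,\qquad\|\h{y_\lambda}\|_\infty\le\|\h W\|_1.
$$
Integration by parts shows that $\h{y_\lambda}\to0$ locally uniformly as $\lambda\to\infty$. Split $\mathbb T^2$ into $q^2$ equal squares with centers $x_\nu$, and put
$$
y=q^2\sum_\nu y_{\lambda_\nu}(q(\cdot-x_\nu)),\qquad g=q^{-1}\sum_\nu g_{\lambda_\nu}(q(\cdot-x_\nu)).
$$
Each $\h{y_\lambda}$ vanishes at infinity, so $\|\h y\|_\infty\le\|\h W\|_1+1$ if the $\lambda_\nu$ grow fast enough. But $\|\nabla g\|_\infty\ls1$ and $\int yg=q$. This contradicts~\eqref{false} for large $q$.~~$\Diamond$

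\subsection{Two-sided estimates}

From now on we assume that $A$ can be applied to the range of $S$, in the following sense:
\begin{equation}\label{sig}
S\ell_p^0\subset\D\quad\text{and}\quad AS=\La_\sigma\ \text{ for a periodic }\sigma\in\M_p.
\end{equation}
Then $\sigma=\h{A\phi}$ is the function from the Introduction. If $A$ is bounded and $\phi\in X_p$, then~\eqref{sig} holds automatically, because $AS$ is bounded and commutes with shifts. In case II it holds if $\phi$ is continuous and $\sum_k\max_{k+\td}|\phi|<\infty$.

We write $\|f\|_*=\|f\|_p+\|Af\|_p$. Our starting point is the pair of identities
\begin{equation}\label{key}
A(f-Qf)=\La_{1-\sigma}Af,\qquad Sa-QSa=S\La_{1-\sigma}a.
\end{equation}
They are a coefficient form of the relation $Q(f-Qf)=Qf-Q^2f$ used in~\cite{K2}. For sampling operators, the error in the discrete seminorm was considered in~\cite{K1}.

\begin{lem}\label{lemN}
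Let $F$ be $K$ or $\omega_s$, and let $F^*(f)=F(f)+\|A(f-Vf)\|_p$.

{\rm (a)} If $\|f-Qf\|_*\ls F^*(f)$ on $\D$, then $\|\La_{1-\sigma}P\|_p\ls F(P)$ on $\B_{1/4}$.

{\rm (b)} Let $F^*(f)\ls\|f-Qf\|_*$ on $\D$. If a periodic $h\in\M_p$ satisfies $\|\La_hf\|_p\ls F(f)$ on $X_p$, then $\|\La_ha\|_p\ls\|\La_{1-\sigma}a\|_p$ on $\ell_p^0$.
\end{lem}
{\bf Proof.} (a) For $P\in\B_{1/4}$, we have $F^*(P)=F(P)$ and $VQP=\La_{\h\phi u}P$. Together with~\eqref{key}, this gives
$$
\La_{1-\sigma}P=\La_{1-\sigma}V(P-QP)+VSA(P-QP),
$$
and (a) follows.

(b) By~\eqref{key}, $F^*(Sa)\ls\|\La_{1-\sigma}a\|_p$. It remains to use the identity
$$
\La_ha=\La_h\La_{1-\sigma}a+\La_hA(Sa-VSa)+AV\La_hSa.\quad\Diamond
$$

\begin{theo}\label{thT}
Let $1\le p\le\infty$ and let $\rho$ be a scalar symbol of order $s>0$. The relation
\begin{equation}\label{T}
\|f-Q_jf\|_p+\|f-Q_jf\|_{p,j}\asymp K_\rho(f,M^{-j})_p+\|f-V_jf\|_{p,j}
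\end{equation}
holds for all $j$ and $f\in\D_j$ if and only if
\begin{itemize}
\item[$1)$] $\phi$ satisfies the $\rho$-Strang--Fix condition, and $\phi$, $\w\phi$ are $\rho$-compatible;
\item[$2)$] $1-\sigma$ is divisible by $\rho$;
\item[$3)$] $\sigma\ne1$ a.e. and $\eta\rho/(1-\sigma)\in\M_p$.
\end{itemize}
If $A$ is bounded, then $2)$ follows from $1)$, and~\eqref{T} is equivalent to
$$
\|f-Q_jf\|_p\asymp K_\rho(f,M^{-j})_p.
$$
\end{theo}
{\bf Proof.} For $\delta\le1/4$, put $w=\eta_\delta^\circ$ and $b=(\eta_\delta\rho)^\circ$. Let $K^*(f)=K(f)+\|A(f-Vf)\|_p$. This is a seminorm on $\D$, and $K^*(f)\ls\|f\|_*$.

{\em Necessity.} The upper estimate in~\eqref{T} gives 1) by Theorem~\ref{thU}. It also gives 2), by Lemma~\ref{lemN}(a) and Lemma~\ref{lemF} with $T=\La_{1-\sigma}$ and $l=0$.

The functions $b$ and $1-w$ are divisible by $\rho$. By Lemmas~\ref{lemK}(a) and~\ref{lemN}(b), the lower estimate in~\eqref{T} implies
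\begin{equation}\label{bw}
\|\La_ba\|_p+\|\La_{1-w}a\|_p\ls\|\La_{1-\sigma}a\|_p.
\end{equation}
Lemma~\ref{lemD} gives $|b|+|1-w|\ls|1-\sigma|$, so $\sigma\ne1$ a.e. By the same lemma, $b/(1-\sigma)$ and $(1-w)/(1-\sigma)$ belong to $\M_p$. Since $\eta\rho=\eta b+\eta\rho(1-w)$ by~\eqref{cut}, we obtain 3).

{\em Sufficiency: the upper estimate.} Theorem~\ref{thU} gives $\|f-Qf\|_p\ls K^*(f)$. By~\eqref{key}, condition 2), and Lemma~\ref{lemK}(a),
$$
\|A(f-Qf)\|_p\le\|\La_{1-\sigma}A(f-Vf)\|_p+\|AV\La_{1-\sigma}f\|_p\ls K^*(f).
$$

{\em Sufficiency: the lower estimate.} Choose $\delta$, $\psi=\psi_1$, and $h=h_1$ as in the proof of (c)$\Rightarrow$(b) in Theorem~\ref{thU}. Put $\kappa=\eta\rho/(1-\sigma)\in\M_p$. We have $\eta^\circ\ge1$, the function $\chi=\eta_2(1-w)/(\rho\eta^\circ)$ belongs to $C_c^\infty$, and
$$
\frac b{1-\sigma}=(\eta_\delta\kappa)^\circ,\qquad\frac{1-w}{1-\sigma}=(\chi\kappa)^\circ.
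$$
Hence~\eqref{bw} holds by $(iv)$.

Let $f\in\D$ and $a=Af$. Write $Qf=Sa=P+g$, where $P=\La_{\eta_\delta}Sa$. The $\rho$-Strang--Fix condition gives $(w-\eta_\delta)\h\phi=b\h\psi$. Therefore,
$$
g=S_\psi\La_ba+S\La_{1-w}a,\qquad\La_\rho P=VS\La_ba.
$$
Further, $Ag=ASa-AP$ is obtained from $a$ by the multiplier
$$
\sigma-(\eta_\delta\h\phi u)^\circ=(1-w)-(1-\sigma)+(\eta_{2\delta}h)^\circ b,
$$
where we used $\rho$-compatibility. These three formulas, together with~\eqref{bw} and~\eqref{key}, yield
$$
N(P)+\|g\|_*\ls\|\La_{1-\sigma}a\|_p=\|A(f-Qf)\|_p.
$$
Since $K^*(P)=N(P)$, we conclude that
$$
K^*(f)\le K^*(f-Qf)+K^*(P)+K^*(g)\ls\|f-Qf\|_*.
$$

Finally, let $A$ be bounded. By Lemma~\ref{lemR}, both discrete terms in~\eqref{T} can be dropped. Then 1) gives the upper estimate in~\eqref{T} by Theorem~\ref{thU}, and we have seen that this estimate implies 2).~~$\Diamond$

\medskip
We now settle the same question for the modulus of smoothness. The obstruction at $p=1,\infty$ is akin to the non-inequalities of Ornstein~\cite{Or} and of de Leeuw and Mirkil~\cite{dLM}.

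\begin{theo}\label{thO}
Let $1\le p\le\infty$ and $s>0$. The relation
\begin{equation}\label{O}
\|f-Q_jf\|_p+\|f-Q_jf\|_{p,j}\asymp\Omega_s(f,M^{-j})_p+\|f-V_jf\|_{p,j}
\end{equation}
holds for all $j$ and $f\in\D_j$ if and only if one of the following is true:
\begin{itemize}
\item[{\rm (a)}] $1<p<\infty$, and conditions $1)$--$3)$ of Theorem~\ref{thT} hold for $\rho=|\xi|^s$;
\item[{\rm (b)}] $p\in\{1,\infty\}$, $d=1$, $s\in\N$, and these conditions hold for $\rho=\xi^s$.
\end{itemize}
If $A$ is bounded, then~\eqref{O} is equivalent to $\|f-Q_jf\|_p\asymp\Omega_s(f,M^{-j})_p$.
\end{theo}
{\bf Proof.} By Theorem~\ref{thT} and Lemma~\ref{lemK}(b), we need only show that~\eqref{O} with $p\in\{1,\infty\}$ forces $d=1$ and $s\in\N$. In this case $\sigma\in\M_1$.

For small $\xi$, apply Lemma~\ref{lemN}(a) to $P=e^{2\pi i(\xi,\cdot)}\theta_\eps$ and let $\eps\to0$. For $g\in\M_1$, we have $\|\La_gP-g(\xi)P\|_p=o(\|P\|_p)$ by $(ii)$. This holds uniformly for the multipliers $(1-e^{2\pi i(t,\cdot)})^s$ of $\Delta_t^s$, $|t|\le1$, because the binomial series converges absolutely. Hence $|1-\sigma(\xi)|\ls|\xi|^s$ near the origin.

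Next, apply Lemmas~\ref{lemN}(b) and~\ref{lemD} to $h=(1-e^{\pm2\pi i\xi_\nu})^s$, the multiplier of $\Delta^s_{\pm{\rm e}_\nu}$. We obtain continuous functions $g_\nu^\pm\in\M_1$ such that
$$
(1-\sigma)g_\nu^\pm=(1-e^{\pm2\pi i\xi_\nu})^s,\qquad\nu=1,\dots,d.
$$
Restricting this to the $\xi_1$-axis, we find that $g_1^\pm(0)\ne0$.

If $d\ge2$, then $(1-e^{2\pi i\xi_2})^sg_1^+=(1-e^{2\pi i\xi_1})^sg_2^+$. So $g_1^+$ vanishes on the $\xi_2$-axis, a contradiction. If $d=1$, the quotient $g_1^-/g_1^+$ is continuous at the origin, and its one-sided limits there are $e^{\pm i\pi s}$. Thus $s\in\N$.~~$\Diamond$

\begin{rem}
For sampling operators and $p<\infty$, the discrete term on the left of~\eqref{O} cannot be dropped. Let $\phi\ne0$ be continuous, $\{\phi(k)\}\in\ell_p$, and
$$
f_\eps=\phi+\eta_\eps-\sum_k\phi(k)\eta_\eps(\cdot-k).
$$
Then $Qf_\eps=\phi$, and $f_\eps\to\phi$ in $L_p$ as $\eps\to0$. So $\|f_\eps-Qf_\eps\|_p\to0$, while $\omega_s(f_\eps)\to\omega_s(\phi)>0$. In particular, the lower bound in~\cite[Example~4, item~1]{KS} needs an additional term.
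\end{rem}

\subsection{Generators with finite moments}

For $s\in\N$, we say that the pair $\phi,\w\phi$ {\em has $s$ moments} in either of two cases:
\begin{itemize}
\item $\phi\in X_p\cap{\cal L}_p^s$ and $\w\phi\in{\cal L}_{p'}^s$;
\item $\w\phi=\dirac$, $\phi$ is continuous, and $\sum_k(1+|k|)^s\max_{k+\td}|\phi|<\infty$.
\end{itemize}
In both cases~\eqref{sig} holds and $\sum_k(1+|k|)^s|(A\phi)_k|<\infty$; in the first case this follows from H\"older's inequality. Thus the derivatives of $\h\phi$, $u$, and $\sigma$ up to order $s$ belong to $\M_1$.

\begin{coro}\label{corM}
Let $1<p<\infty$ or $d=1$, and let the pair $\phi,\w\phi$ have $s$ moments. Then~\eqref{O} holds if and only if conditions $2)$ and $3)$ of Theorem~{\rm A} hold and
\begin{equation}\label{ell}
|1-\sigma(\xi)|\asymp|\xi|^s,\qquad\xi\in\td.
\end{equation}
\end{coro}
{\bf Proof.} Necessity follows from Theorem~\ref{thO}, since multipliers are bounded functions and $\h\phi$, $u\in C^s$.

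Conversely, \eqref{ell} and Taylor's formula give $1-\sigma=\sum_{[\beta]=s}\xi^\beta g_\beta$ with $g_\beta\in\M_1$. The polynomial $\rho=\sum_\beta g_\beta(0)\xi^\beta$ is a scalar symbol by~\eqref{ell}. Under our assumption on $p$ and $d$, we have $\xi^\beta/\rho\in\M_p$ and $K_\rho\asymp\Omega_s$. Corollary~\ref{corS} gives~\eqref{U}, so condition 1) of Theorem~\ref{thT} holds by Theorem~\ref{thU}. Next,
$$
\frac{1-\sigma}\rho=1+\gamma,\qquad\gamma=\sum_{[\beta]=s}\frac{\xi^\beta}\rho\,(g_\beta-g_\beta(0))\in\M_p,
$$
which gives 2). By $(ii)$, $\|\eta_{2\eps}\gamma\|_{\M_p}<1$ for small $\eps$. Hence
$$
\frac{\eta\rho}{1-\sigma}=\frac{\eta_\eps}{1+\eta_{2\eps}\gamma}+\frac{(\eta-\eta_\eps)\rho}{1-\sigma}\in\M_p,
$$
where Wiener's lemma applies to the second term. This is 3).~~$\Diamond$

\medskip
In the remaining case $p\in\{1,\infty\}$, $d\ge2$, there is a dichotomy. Its proof uses averaging over shifts, a device employed in $L_2$ by Blu and Unser~\cite{BU}.

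\begin{coro}\label{corE}
Let $p\in\{1,\infty\}$, let $A$ be bounded, and let the pair $\phi,\w\phi$ have $s+1$ moments. Assume~\eqref{ell} and conditions $2)$, $3)$ of Theorem~{\rm A}. Denote by $\rho$, $\tau_0$, and $\tau_l$ $(l\ne0)$ the Taylor terms of degree $s$ at the origin of $1-\sigma$, $1-\h\phi u$, and $\h\phi(\cdot+l)$, respectively.

If every $\tau_l$, $l\in\zd$, is a constant multiple of $\rho$, then $\|f-Q_jf\|_p\asymp K_\rho(f,M^{-j})_p$. Otherwise, $\|f-Qf\|_p$ is not equivalent to any translation-invariant functional on $X_p$.
\end{coro}
{\bf Proof.} Suppose that all $\tau_l$ are multiples of $\rho$. By $(iii)$, $\xi^\beta/\rho$ is locally in $\M_1$ if $[\beta]=s+1$. Taylor's formula of order $s+1$ then shows that $(1-\h\phi u)/\rho$ and $(1-\sigma)/\rho$ are locally in $\M_1$. The latter function has no zeros on $\supp\eta$. This gives $\rho$-compatibility and conditions 2), 3) of Theorem~\ref{thT}.

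As in the proof of Corollary~\ref{corS}, there are $\psi_\beta\in{\cal L}_p$ such that
$$
\h\phi(\xi+l)=\rho(\xi)\frac{\tau_l({\rm e}_1)}{\rho({\rm e}_1)}+\sum_{[\beta]=s+1}\xi^\beta\h{\psi_\beta}(\xi+l),\qquad\xi\in\delta\td,\ l\ne0.
$$
By~\eqref{gt} with $t=0$, we have $\tau_l({\rm e}_1)=\h{g^0}(\xi+l)$ for $g=(-2\pi ix_1)^s\phi/s!$. So~\eqref{SF} holds with
$$
\psi=g^0/\rho({\rm e}_1)+\sum_{[\beta]=s+1}\La_{(\eta_\delta\xi^\beta/\rho)^\circ}\psi_\beta,
$$
and Theorem~\ref{thT} applies.

Conversely, suppose that the error is equivalent to a translation-invariant functional. Then $f_t=f(\cdot-t)$ satisfies $\|f_t-Qf_t\|_p\ls\|f-Qf\|_p$ uniformly in $t$. Since $(Qf_t)(x+t)=\sum_k\La_uf(k-t)\phi(x+t-k)$, we have
$$
e^{2\pi i(l,x)}\La_{\Psi_l}f(x)=\int_{\td}e^{-2\pi i(l,t)}(f_t-Qf_t)(x+t)\,dt.
$$
Hence $\|\La_{\Psi_l}f\|_p\ls\|f-Qf\|_p$. Take $f=Sa$, apply $\La_{\eta_{1/4}}$, and restrict to $\zd$. By $(v)$ and~\eqref{key},
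$$
\|\La_ga\|_p\ls\|\La_{1-\sigma}a\|_p,\qquad g=(\eta_{1/4}\Psi_l\h\phi)^\circ.
$$
By Lemma~\ref{lemD} and $(ii)$, the function $\Psi_l\h\phi/(1-\sigma)$ has a limit at the origin. Since $\h\phi(0)u(0)=1$, its limit in a direction $\zeta$ is $\tau_l(\zeta)/\rho(\zeta)$ times a nonzero constant. So $\tau_l/\rho$ is constant.~~$\Diamond$

\medskip
\noindent{\bf Example 1.} Let $d=1$, $\w\phi=\chi_{[0,1]}$, and let $\phi\in{\cal L}^1_\infty$ be continuous, even, and nonnegative, with $\phi^\circ=1$. The numbers $a_k=\int_k^{k+1}\phi$ are nonnegative, have sum $1$, and satisfy $a_k=a_{-1-k}$. Hence $\sigma'(0)=\pi i$. Since $k$ and $-1-k$ are coprime, $\sigma(\xi)=1$ only for $\xi\in\mathbb Z$. Corollary~\ref{corM} gives, for all $1\le p\le\infty$, $f\in X_p$, and $\lambda>0$,
$$
\Big\|f-\sum_{k\in\mathbb Z}\Big(\lambda\int_{k/\lambda}^{(k+1)/\lambda}f\Big)\phi(\lambda\cdot-k)\Big\|_p\asymp\sup_{|t|\le1/\lambda}\|f(\cdot+t)-f\|_p.
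$$
This is a one-term strong converse inequality for the classical sampling Kantorovich operators, whose saturation was studied in~\cite{CV}.

\medskip
\noindent{\bf Example 2.} Let $\phi=B_n$, $n\ge2$, be the convolution of $n$ copies of $\chi_{\td}$, and let $\w\phi=\chi_{\td}$. Then
$$
1-\sigma(\xi)=\sum_kB_{n+1}(k)(1-\cos2\pi(k,\xi))\asymp|\xi|^2,\qquad\xi\in\td.
$$
So $\|f-Q_jf\|_p\asymp\Omega_2(f,M^{-j})_p$ if $1<p<\infty$ or $d=1$.

Now let $p\in\{1,\infty\}$ and $d\ge2$. By symmetry, $\rho$ and $\tau_0$ are multiples of $|\xi|^2$. For $n\ge3$ the other $\tau_l$ vanish, so the error is equivalent to $K_{|\cdot|^2}(f,M^{-j})_p$, which is generated by the Laplacian. For $n=2$ we have $\tau_{{\rm e}_1}=\xi_1^2$, so no translation-invariant measure of smoothness describes the error.

Similarly, the sampling operators with $\phi=B_n$, $n\ge3$, and $\w\phi=\dirac$ satisfy~\eqref{O} with $s=2$ if $1<p<\infty$ or $d=1$.

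\medskip
\noindent{\bf Example 3.} Let $0<s<2$, $\h\phi=e^{-|\xi|^s}\h{B_2}$, $\w\phi=\chi_{\td}$, and $\rho=|\xi|^s$. Then $\phi$ is the convolution of $B_2$ with a positive stable density. It is not band-limited and has no moment of order $s$.

The functions $(1-e^{-\rho})/\rho$ and $\xi^\beta/\rho$, $[\beta]=2$, are locally in $\M_1$. Together with Corollary~\ref{corS} for $B_2$, this gives condition 1) of Theorem~\ref{thT} for $p=\infty$, and hence for all $p$. By that theorem, $(1-\sigma)/\rho$ is locally in $\M_1$. It equals $1$ at the origin, because $\sigma=(\h\phi u)^\circ=e^{-|\xi|^s}+O(|\xi|^2)$. It has no other zeros on $\supp\eta$, because the Fourier coefficients of $\sigma$ are positive and have sum $1$. Wiener's lemma gives condition 3). Thus the error is equivalent to $K_\rho(f,M^{-j})_p$ for all $p$, and to $\Omega_s(f,M^{-j})_p$ exactly when $1<p<\infty$ or, possibly, $d=s=1$; the last case is excluded as well, since $(1-\sigma)/\xi$ is then discontinuous at the origin.

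\begin{thebibliography}{99}

\bibitem{AD} T. Acar, B. R. Draganov, A strong converse inequality for generalized sampling operators, Ann. Funct. Anal. 13 (2022), 36.

\bibitem{BU} T. Blu, M. Unser, Quantitative Fourier analysis of approximation techniques, Part I, IEEE Trans. Signal Process. 47 (1999), 2783--2795.

\bibitem{BDR} C. de Boor, R. A. DeVore, A. Ron, Approximation from shift-invariant subspaces of $L_2(\mathbb R^d)$, Trans. Amer. Math. Soc. 341 (1994), 787--806.

\bibitem{CV} D. Costarelli, G. Vinti, An inverse result of approximation by sampling Kantorovich series, arXiv:1801.08695.

\bibitem{DI} Z. Ditzian, K. G. Ivanov, Strong converse inequalities, J. Anal. Math. 61 (1993), 61--111.

\bibitem{Dr} B. R. Draganov, A characterisation of the rate of approximation of Kantorovich sampling operators in weighted variable exponent Lebesgue spaces, Dolomites Res. Notes Approx. 18 (2025), 72--90.

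\bibitem{Gr} L. Grafakos, Classical Fourier Analysis, 3rd ed., Springer, 2014.

\bibitem{Ha} M. Hasumi, The extension property of complex Banach spaces, T\^ohoku Math. J. 10 (1958), 135--142.

\bibitem{JZ} K. Jetter, D.-X. Zhou, Order of linear approximation from shift-invariant spaces, Constr. Approx. 11 (1995), 423--438.

\bibitem{Jia} R.-Q. Jia, Approximation with scaled shift-invariant spaces by means of quasi-projection operators, J. Approx. Theory 131 (2004), 30--46.

\bibitem{Jo} M. J. Johnson, On the approximation order of principal shift-invariant subspaces of $L_p(\mathbb R^d)$, J. Approx. Theory 91 (1997), 279--319.

\bibitem{K1} Yu. Kolomoitsev, Approximation by linear sampling operators in Banach spaces, arXiv:2601.19012.

\bibitem{K2} Yu. Kolomoitsev, Approximation by Kantorovich-type operators in general Banach spaces, arXiv:2607.28246.

\bibitem{KL} Yu. Kolomoitsev, T. Lomako, Sharp $L_p$-error estimates for sampling operators, arXiv:2202.05034.

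\bibitem{KS} Yu. Kolomoitsev, M. Skopina, Approximation by multivariate quasi-projection operators and Fourier multipliers, arXiv:2006.13272.

\bibitem{KSu} Yu. Kolomoitsev, M. Skopina, Uniform approximation by multivariate quasi-projection operators, arXiv:2008.06977.

\bibitem{KT} Yu. Kolomoitsev, S. Tikhonov, Properties of moduli of smoothness in $L_p(\mathbb R^d)$, J. Approx. Theory 257 (2020), 105423.

\bibitem{KK} D. Kotov, A. Krivoshein, Approximation by quasi-projection operators and dual wavelet frames in Sobolev spaces, arXiv:2607.09239.

\bibitem{dL} K. de Leeuw, On $L_p$ multipliers, Ann. of Math. 81 (1965), 364--379.

\bibitem{dLM} K. de Leeuw, H. Mirkil, A priori estimates for differential operators in $L_\infty$ norm, Illinois J. Math. 8 (1964), 112--124.

\bibitem{LJC} J. Lei, R.-Q. Jia, E. W. Cheney, Approximation from shift-invariant spaces by integral operators, SIAM J. Math. Anal. 28 (1997), 481--498.

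\bibitem{NK} J. Nagler, U. K\"ahler, A lower bound for the uniform Schoenberg operator, arXiv:1312.5546.

\bibitem{Or} D. Ornstein, A non-inequality for differential operators in the $L_1$ norm, Arch. Rational Mech. Anal. 11 (1962), 40--49.

\bibitem{TB} R. M. Trigub, E. S. Belinsky, Fourier Analysis and Approximation of Functions, Kluwer, 2004.

\bibitem{Wa} S. Wainger, Special trigonometric series in $k$-dimensions, Mem. Amer. Math. Soc. 59 (1965).

\bibitem{Wil} G. Wilmes, On Riesz-type inequalities and $K$-functionals related to Riesz potentials in $\mathbb R^N$, Numer. Funct. Anal. Optim. 1 (1979), 57--77.

\end{thebibliography}

\end{document}
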